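# The Grassmann graph J_q(n,D), D ≥ 3, is determined by its intersection array unless n = 2D+1

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $n\ge 2D\ge 6$. We prove that the Grassmann graph $J_q(n,D)$ is determined by its intersection array if and only if $n\neq 2D+1$. This removes the large-diameter hypothesis from the theorem of Gavrilyuk and Koolen on $J_q(2D,D)$. It also settles the remaining open families $J_2(2D+2,D)$ and $J_3(2D+2,D)$.

## 1. Introduction

The Grassmann graph $J_q(n,D)$ has as vertices the $D$-dimensional subspaces of $\mathbb F_q^n$, two being adjacent when they meet in dimension $D-1$. We may assume $n\ge 2D$. Write $[j]=1+q+\dots+q^{j-1}$. The graph is distance-regular of diameter $D$, with
$$b_i=q^{2i+1}[D-i][n-D-i],\qquad c_i=[i]^2. \tag{1}$$

For $D=2$ these numbers do not in general determine the graph (see [GK, §1]). For $D\ge3$ the best previous results are the following.

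* Metsch [M] proved uniqueness except when $n\in\{2D,2D+1\}$, or $n=2D+2$ and $q\in\{2,3\}$, or $n=2D+3$ and $q=2$.
* Van Dam and Koolen [DK] constructed the twisted Grassmann graphs. These show that uniqueness fails for $n=2D+1$ and every prime power $q$.
* Gavrilyuk and Koolen [GK] proved uniqueness for $n=2D$ and $D\ge\chi(q)$. Here $\chi(2)=9$, $\chi(3)=8$, $\chi(q)=7$ for $4\le q\le 6$, and $\chi(q)=6$ for $q\ge7$.
* Liang, Tan and Koolen [LTK] proved uniqueness for large $D$ under the additional assumption that the graph is thin.
* Koolen, Lv and Gavrilyuk [KLG] proved uniqueness for $n=2D+3$, $q=2$.

A treatment of $J_2(2D+2,D)$ was announced in [GK], but the later paper [KLG] lists both $J_2(2D+2,D)$ and $J_3(2D+2,D)$ as remaining cases. We settle all the remaining cases.

**Theorem.** *Let $q\ge2$, $D\ge3$ and $n\ge 2D$ be integers with $n\ne 2D+1$. Let $\Gamma$ be a distance-regular graph of diameter $D$ with intersection numbers (1). Then $q$ is a prime power and $\Gamma\cong J_q(n,D)$.*

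Together with [DK] this gives the following.

**Corollary.** *For $n\ge 2D\ge6$, the graph $J_q(n,D)$ is determined by its intersection array if and only if $n\neq 2D+1$.*

The new cases are:

1. $n=2D$, for every $q$ and $3\le D<\chi(q)$ (Section 3);
2. $n=2D+2$, $q=3$, for every $D\ge3$ (Section 4);
3. $n=2D+2$, $q=2$, for every $D\ge3$ (Section 5).

We do not classify the graphs with $n=2D+1$.

For $n=2D$ we start from the local spectrum and congruences found in [GK]. We replace the clique construction of that paper by an argument with an integral multiple of a projection matrix.

For $n\ge2D+2$ we follow Metsch's strategy of building a partial linear space from large cliques and applying a theorem of Ray-Chaudhuri and Sprague. We find the cliques by counting non-edges among the common neighbours of an edge. For $q=2$ and $n=2D+2$, the main work is to exclude maximal cliques of intermediate size. All calculations can be checked by hand.

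## 2. Notation and quoted results

Throughout, $\Gamma$ is distance-regular with intersection numbers (1), where $q\ge2$ and $n\ge2D\ge6$ are integers. Its adjacency matrix is $A$. We write $\Gamma_i(x)$ for the set of vertices at distance $i$ from $x$. We write $\Gamma(x_1,\dots,x_j)$ for the set of common neighbours of $x_1,\dots,x_j$, and for the subgraph it induces. The graphs $\Gamma(x)$ are the *local graphs*.

Put $r=[D]$ and $t=[n-D]$. Then
$$k=b_0=qrt,\qquad b_1=q(r-1)(t-1),\qquad c_2=(q+1)^2,\qquad K:=a_1+1=q(r+t-1).$$

The *$q$-clique extension* of a graph is obtained by replacing every vertex by a $q$-clique and every edge by a complete join. We use the following known results.

**Fact A** ([BCN, Theorems 9.3.3 and 4.4.3]). The smallest eigenvalue of $\Gamma$ is $-r$. Its multiplicity is $\pi|V(\Gamma)|$, where $\pi=1-r/(qt+1)$. Every eigenvalue of a local graph is at least $-q-1$.

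**Fact B** ([GK, Lemma 4.4 and Proposition 4.5]). Let $n=2D$, $D\ge3$, and let $x$ be a vertex. The eigenvalues of $\Gamma(x)$ on the orthogonal complement of the all-one vector are $q(r-1)-1$, $-1$ and $-q-1$. For distinct $y,z\in\Gamma(x)$, the number $|\Gamma(x,y,z)|$ is congruent modulo $[D-1]$ to $q-2$ if $y\sim z$, and to $2q$ otherwise.

**Fact C** ([GK, Lemma 4.3]). Let $(q,n,D)=(2,8,3)$, and let $y,z\in\Gamma(x)$ be distinct and nonadjacent. Then
$$|\Gamma_2(x)\cap\Gamma_3(y)\cap\Gamma_3(z)|=\tfrac{224}{3}\big(|\Gamma(x,y,z)|+50\big).$$
In particular, $|\Gamma(x,y,z)|\equiv1\pmod 3$.

**Fact D** (Numata, Cohen and Cooperstein; see [BCN, 9.3.8] and [GK, Corollary 5.6]). If every local graph of $\Gamma$ is the $q$-clique extension of the $(t\times r)$-grid, then $q$ is a prime power and $\Gamma\cong J_q(n,D)$.

**Fact E** (Ray-Chaudhuri and Sprague [RS]; see [BCN, Theorem 9.3.9]). Let $q\ge2$ be an integer. Suppose that a finite partial linear space with connected point graph satisfies the following conditions.

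1. Every line has at least $q^2+q+1$ points.
2. Every point is on more than $q+1$ lines.
3. A point at distance 1 from a line $L$ is on exactly $q+1$ lines meeting $L$.
4. If points $x,y$ are at distance 2, then exactly $q+1$ lines on $x$ are at distance 1 from $y$.

Then $q$ is a prime power and the point graph is a Grassmann graph over $\mathbb F_q$.

## 3. The case n = 2D

Let $\Delta$ be a local graph of $\Gamma$. It has $qr^2$ vertices, and in this section all vertices belong to $\Delta$. Let $x^\perp$ be the closed neighbourhood of $x$ in $\Delta$, so $|x^\perp|=q(2r-1)$. Put $s=[D-1]$. Then $r-1=qs$, and $s>q$ because $D\ge3$.

Let $B$ be the adjacency matrix of $\Delta$ plus the identity, and let $J$ be the all-one matrix. Define
$$F=\frac1s\big(B^2-q(r-2)B-2qJ\big).$$
The matrix $B$ has eigenvalue $q(2r-1)$ on the all-one vector $\mathbf 1$. By Fact B, its eigenvalues on the orthogonal complement are $q(r-1)$, $-q$ and $0$. The corresponding four eigenvalues of $F$ are $q^3,q^3,q^3,0$. Hence
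$$F\mathbf 1=q^3\mathbf 1,\qquad FB=q^3B,\qquad F^2=q^3F. \tag{2}$$

By the definition of $F$,
$$|x^\perp\cap y^\perp|=\begin{cases}qr+sF_{xy}&\text{if } y\in x^\perp,\\ 2q+sF_{xy}&\text{if } y\notin x^\perp.\end{cases} \tag{3}$$
Thus $F_{xx}=q^2$, and the congruences in Fact B say that $F$ is an integer matrix. Also
$$|x^\perp\setminus y^\perp|=s(q^2-F_{xy})\qquad(y\in x^\perp). \tag{4}$$
From (2) we obtain, for every $x$,
$$\sum_{y\in x^\perp}F_{xy}=q^3,\qquad \sum_{y\notin x^\perp}F_{xy}=0,\qquad \sum_yF_{xy}^2=q^5. \tag{5}$$

Call an ordered triple $(y,x,z)$ a *path* if $y\sim x\sim z$ and $z\notin y^\perp$. For a path we have
$$|x^\perp\cap y^\perp|+|x^\perp\cap z^\perp|\le|x^\perp|+|y^\perp\cap z^\perp|.$$
By (3) this reads $s(F_{xy}+F_{xz}-F_{yz})\le q$. Since $F$ is integral and $s>q$,
$$F_{xy}+F_{xz}\le F_{yz}. \tag{6}$$

Put $\Sigma=\sum_x\sum_{y\notin x^\perp}F_{xy}^2$, and sum (6) over all paths. By (4) and (5), the left sides sum to
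$$2s\sum_x\sum_{y\in x^\perp}F_{xy}(q^2-F_{xy})=2s\Sigma .$$
By (3) and (5), the right sides sum to
$$\sum_y\sum_{z\notin y^\perp}F_{yz}(2q+sF_{yz})=s\Sigma .$$
Therefore $\Sigma=0$, and equality holds in (6) for every path. That is, $F_{yz}=0$ whenever $z\notin y^\perp$, and $F_{xz}=-F_{xy}$ for every path $(y,x,z)$.

Now let $x\sim y$. By (2) and what we have just proved,
$$0=(F\mathbf 1)_x-(FB)_{xy}=\sum_{z\notin y^\perp}F_{xz}=-F_{xy}\,|x^\perp\setminus y^\perp|.$$
So either $F_{xy}=0$, or $x^\perp=y^\perp$ and $F_{xy}=q^2$. The rows of $F$ sum to $q^3$, so every class of the equivalence relation $x^\perp=y^\perp$ has exactly $q$ elements.

Hence $\Delta$ is the $q$-clique extension of its quotient by this relation. By (3), the quotient is strongly regular with parameters $(r^2,2r-2,r-2,2)$. As $r\ge7$, it is the $(r\times r)$-grid by Shrikhande's theorem [S]. Fact D now proves the Theorem for $n=2D$. ∎

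## 4. Large cliques when n ≥ 2D+2

From now on $n\ge2D+2$, so $t>q^2r$.

### 4.1 A partition of the edges into large cliques suffices

Rank arguments with the point–line incidence matrix are standard in this subject (see [M], [LK]). The following version treats all lines at once.

**Proposition 1.** *Suppose that $\mathcal L$ is a family of cliques of $\Gamma$, each with at least $K/2+1$ vertices, such that every edge lies in exactly one member of $\mathcal L$. Then $q$ is a prime power and $\Gamma\cong J_q(n,D)$.*

*Proof.* Call the members of $\mathcal L$ lines. Let $E$ be the orthogonal projection onto the $(-r)$-eigenspace of $A$. For $x,y$ at distance $i$ we have $E_{xy}=\pi u_i$, where $u_0=1$, $ku_1=-r$ and $1+a_1u_1+b_1u_2=-ru_1$ (see [BCN, §4.1]). Thus
$$u_1=-\frac1{qt},\qquad u_2=\frac{q+1}{q^2t(t-1)}.$$
For a line $L$ with characteristic vector $\mathbf 1_L$,
$$\|E\mathbf 1_L\|^2=\pi|L|\Big(1-\frac{|L|-1}{qt}\Big).$$
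So $|L|\le qt+1$, with equality if and only if $E\mathbf 1_L=0$.

Call $L$ *short* if $|L|<qt+1$, and let $S$ be the union of the short lines. Let $d_x$ be the number of lines on $x$. Since $k=qrt$, we have $d_x>r$ for $x\in S$ and $d_x=r$ otherwise. Multiply the identity $\sum_L\mathbf 1_L\mathbf 1_L^{\top}=A+\operatorname{diag}(d_x)$ by $E$ on both sides. With $e_x$ the standard basis vectors, this gives
$$\sum_{L\text{ short}}(E\mathbf 1_L)(E\mathbf 1_L)^\top=\sum_{x\in S}(d_x-r)(Ee_x)(Ee_x)^\top .$$

The right side has the same rank as the Gram matrix $(E_{xy})_{x,y\in S}$. That matrix has trace $\pi|S|$ and eigenvalues in $[0,1]$. So its rank is at least $\pi|S|\ge\frac78|S|$.

The rank of the left side is at most the number of short lines. Since $d_x\le 2k/K$, this number is at most
$$\frac{4k}{K^2}|S|\le\frac{4r}{qt}|S|\le\frac12|S|.$$
Hence $S=\emptyset$. Every line has $qt+1$ points, and every point is on $r$ lines.

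Suppose $z\notin L$ has $f\ge1$ neighbours on the line $L$. Then $(E\mathbf 1_L)_z=0$ gives $fu_1+(qt+1-f)u_2=0$, so $f=q+1$. This is condition 3 of Fact E. Condition 4 follows because $c_2=(q+1)^2$, and conditions 1 and 2 are clear. So $\Gamma$ is a Grassmann graph over $\mathbb F_q$. Its diameter and valency identify it as $J_q(n,D)$. ∎

### 4.2 Finding cliques

Let $\nu(G)$ denote the number of unordered pairs of distinct nonadjacent vertices of a graph $G$.

**Lemma 2.** *Let $G$ be a graph on $v$ vertices in which any two distinct nonadjacent vertices have at most $\mu$ common neighbours. Let $W\ge\mu$ be a real number such that every clique has at most $W$ vertices. Then*

(a) $\nu(G)\ge(v-W)(W-\mu)$;

(b) $\nu(G)\ge \dfrac{v(v-W)(W-\mu)}{2W-\mu}$, *provided that $\mu\ge1$.*

*Proof.* (a) We may assume $v>W$. Let $\bar d(x)$ be the degree of $x$ in the complement of $G$. Distinct nonadjacent vertices $x,y$ satisfy $\bar d(x)+\bar d(y)\ge v-\mu$. So the vertices with $\bar d(x)<(v-\mu)/2$ form a clique, possibly empty. Extend it to a maximal clique $Q$, of size $\omega\le W$.

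A vertex outside $Q$ is nonadjacent to some vertex of $Q$, so it has at most $\mu$ neighbours in $Q$. Hence there are at least $(v-\omega)(\omega-\mu)$ non-edges with one end in $Q$. If $\omega\ge(v+\mu)/2$, this number is at least $(v-W)(W-\mu)$, as required.

If $\omega<(v+\mu)/2$, sum $\bar d$ outside and inside $Q$ to get
$$2\nu(G)\ge(v-\omega)\Big(\frac{v-\mu}2+\max(\omega-\mu,0)\Big)\ge\frac{(v-\mu)^2}2 .$$
The last inequality is clear for $\omega\le\mu$. On $[\mu,(v+\mu)/2]$ it follows from concavity, since equality holds at both ends. Finally, $(v-\mu)^2/4\ge(v-W)(W-\mu)$.

(b) Apply (a) to the neighbourhood of each vertex $x$, with $\mu-1$ and $W-1$ in place of $\mu$ and $W$. Each non-edge lies in at most $\mu$ neighbourhoods, so
$$\mu\,\nu(G)\ge\sum_x(\deg x-W+1)(W-\mu)=\big(v(v-W)-2\nu(G)\big)(W-\mu).$$
Rearranging gives (b). ∎

Let $xy$ be an edge of $\Gamma$ and put $\Lambda=\Gamma(x,y)$. This graph has $a_1$ vertices, and two of its nonadjacent vertices have at most $c_2-2$ common neighbours in it. A vertex $u\in\Lambda$ has $a_1-1-\deg_\Lambda u$ neighbours in $\Gamma(x)\cap\Gamma_2(y)$. Therefore
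$$2\nu(\Lambda)=\sum_{z\in\Gamma(x)\cap\Gamma_2(y)}|\Gamma(x,y,z)|\le b_1(c_2-1). \tag{7}$$
Also, two cliques $L,L'$ containing a common edge satisfy
$$|L\cap L'|\ge|L|+|L'|-(K+1). \tag{8}$$

### 4.3 Proof of the Theorem for n ≥ 2D+2 and (q,n) ≠ (2,2D+2)

In these cases $q^{n-2D}\ge2q+3$. Put $\rho=r-1$ and $\tau=t-1$. Then $\tau\ge(2q+3)\rho$ and $\rho\ge2(q+1)$.

Suppose that every clique of $\Lambda$ has at most $W=(a_1+c_2-2)/2$ vertices. Lemma 2(a) gives
$$4\nu(\Lambda)\ge(a_1-c_2+2)^2=q^2(\tau+\rho-q-1)^2\ge q^2(\tau+\rho/2)^2>q^2\tau(\tau+\rho).$$
The last term is at least $q^2(2q+4)\rho\tau=2b_1(c_2-1)$, which contradicts (7).

So every edge lies in a maximal clique of $\Gamma$ with more than $W+2=(K+1+c_2)/2$ vertices. Distinct maximal cliques share at most $c_2$ vertices, so this clique is unique by (8). Proposition 1 applies. ∎

## 5. The case q = 2, n = 2D+2

Now $r=2^D-1$ and $t=4r+3$, so
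$$k=8r^2+6r,\qquad K=10r+4,\qquad b_1=8r^2-4r-4,\qquad k-b_2=30r,\qquad c_2=9 .$$
By Fact A,
$$\xi^\top A\xi\ge-3\,\xi^\top\xi\quad\text{for every real vector $\xi$ supported on a local graph.} \tag{9}$$

### 5.1 The neighbours of a maximal clique

For a maximal clique $L$ we use the following notation. Put $\ell=|L|-1$ and $N=K-\ell$. Let $Z$ be the set of vertices at distance 1 from $L$. For $z,w\in Z$ put
$$T_z=\Gamma(z)\cap L,\qquad f(z)=|T_z|,\qquad h_{zw}=|T_z\cap T_w|.$$
By maximality, $f(z)\le c_2=9$. Any other maximal clique meets $L$ in at most $\max f$ vertices.

Each vertex of $L$ has $k-\ell$ neighbours in $Z$, and each pair in $L$ has $N$ common neighbours in $Z$. Hence
$$\sum_{z\in Z}f(z)=(\ell+1)(k-\ell),\qquad \sum_{z\in Z}f(z)(f(z)-1)=(\ell+1)\ell N, \tag{10}$$
and so
$$\bar f:=\frac{\sum f(z)^2}{\sum f(z)}=1+\frac{\ell N}{k-\ell}. \tag{11}$$

Part (a) of the next lemma is a known type of bound, which is also used in [KLG, §3].

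**Lemma 3.** *Let $L$ be a maximal clique.*

(a) *If $|L|\ge51$, then $f(z)\le7$ for all $z\in Z$.*

(b) *Let $U\subsetneq L$ with $|U|=4$. Let $X\subseteq Z$ be nonempty, and suppose that $U\subseteq T_z$ and $f(z)\le4+c$ for all $z\in X$. Then*
$$\frac4{|X|}+\frac{9+6c}{|L|-4}\ge1 .$$

*Proof.* More generally, let $|U|=j+1$ and $p=|L\setminus U|>0$. Suppose that each vertex of $X$ is adjacent to all of $U$ and to at most $c$ vertices of $L\setminus U$. Fix $u\in U$ and $\lambda\ge0$. Let $\xi$ equal $1$ on $U\setminus\{u\}$, $-j/p$ on $L\setminus U$, $-\lambda/|X|$ on $X$, and $0$ elsewhere. It is supported on $\Gamma(u)$, so (9) gives
$$0\le\xi^\top(A+3I)\xi\le 2j(1-\lambda)+\lambda^2\Big(1+\frac2{|X|}\Big)+\frac{2j(j+c\lambda)}p .$$

Taking $j=3$ and $\lambda=2$ gives (b).

For (a), suppose $f(z)\in\{8,9\}$. Take $X=\{z\}$, $U=T_z$, $c=0$ and $\lambda=j/3$. The inequality becomes $1/j+1/p\ge1/6$. Thus $p\le42$ if $j=7$, and $p\le24$ if $j=8$. In both cases $|L|\le50$. ∎

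### 5.2 Diameter at least four

In this subsection $r\ge15$.

**Lemma 4.** *Every edge lies in a maximal clique with $\ell\ge4r-3$.*

*Proof.* Let $\Lambda$ be the graph on the common neighbours of the edge, and let $Q$ be a largest clique of $\Lambda$, of size $\omega$. Then $\Lambda$ has $v=10r+3$ vertices, and (7) gives
$$\nu(\Lambda)\le4b_1=32r^2-16r-16.$$

Suppose $\omega\le\frac72r+1$. Lemma 2(b), with $\mu=7$ and $W=\frac72r+1$, gives
$$\nu(\Lambda)\ge\frac{(10r+3)(13r+4)(7r-12)}{4(7r-5)}=4b_1+\frac{14r^3+81r^2-736r-464}{4(7r-5)}>4b_1 .$$
Hence $\omega>\frac72r+1>53$.

The edge together with $Q$ is a maximal clique of $\Gamma$. By Lemma 3(a), each vertex of $\Lambda\setminus Q$ has at most 5 neighbours in $Q$. Applying Lemma 2(a) to $\Lambda\setminus Q$ with $W=\omega$, we find
$$\nu(\Lambda)\ge(v-\omega)(\omega-5)+(v-2\omega)(\omega-7).$$
The right side is concave in $\omega$. At $\omega=\frac72r+1$ it exceeds $4b_1$ by $\frac54r(r-14)+2>0$. At $\omega=4r-5$ it exceeds $4b_1$ by $16r-220>0$. Therefore $\omega\ge4r-4$, and $\ell=\omega+1\ge 4r-3$. ∎

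**Lemma 5.** *Let $L$ be a maximal clique with $4r-3\le\ell\le5r+5$. Then $\max f=5$ and $\ell\ge5r-4$.*

*Proof.* The expression $\ell N-3(k-\ell)$ is concave in $\ell$. Its values at the two ends of the range are $4r-30$ and $r^2+17r+10$, both positive. So $\bar f>4$ by (11). With Lemma 3(a), this shows that $m:=\max f$ is 5, 6 or 7.

Choose $z$ with $f(z)=m$, and let $y\in L\setminus T_z$. Put
$$Y_y=\{w\in Z:\ y\in T_w,\ h_{zw}\ge1\}.$$
The vertex $y$ is at distance 2 from $z$, so exactly $k-b_2=30r$ of its neighbours are within distance 2 of $z$. These include $L\setminus\{y\}$ and $Y_y$. Hence $|Y_y|\le30r-\ell$. Also $\sum_{w\in Y_y}h_{zw}=mN$. Therefore
$$\sum_{w\in Y_y}(h_{zw}-1)\ge mN+\ell-30r=(m-1)N-20r+4 .$$

Sum this over $y\in L\setminus T_z$. A vertex $w\ne z$ with $h=h_{zw}\ge1$ contributes $(h-1)(f(w)-h)\le(m-2)\binom h2$ to the total. Moreover $\sum_{w\ne z}\binom{h_{zw}}2=\binom m2(N-1)$. We obtain
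$$(\ell+1-m)\big((m-1)N-20r+4\big)\le C_m(N-1), \tag{12}$$
where $C_m=(m-2)\binom m2$, so $C_5=30$, $C_6=60$ and $C_7=105$.

Since $N=K-\ell$, the left side of (12) minus the right side is concave in $\ell$. So if (12) fails at two values of $\ell$, it fails between them. We test three values.

* Let $\ell=4r-3$, so $N=6r+7$. The first factor exceeds $(N-1)/2$. For $m=5,6,7$ the second factor is at least $92,189,286$ respectively, which exceeds $2C_m$. So (12) fails.
* Let $\ell=5r+5$, so $N=5r-1$, and let $m=6$ or $7$. The first factor exceeds $N-1$. The second is $5r-1>60$ or $10r-2>105$ respectively. So (12) fails.
* Let $\ell=5r-5$, so $N=5r+9$, and let $m=5$. Then (12) reads $40(5r-9)\le30(5r+8)$, which fails for $r>12$.

Hence $m=5$ and $\ell\ge5r-4$. ∎

**Lemma 6.** *There is no maximal clique with $4r-3\le\ell\le5r+5$.*

*Proof.* Suppose $L$ is one. By Lemma 5, $f\le5$, and we can write
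$$\ell=K/2-\delta,\qquad N=K/2+\delta,\qquad -3\le\delta\le6 .$$
As $|L|\ge72$, Lemma 3(b) with $c=1$ shows that any four vertices of $L$ have at most five common neighbours in $Z$. We will combine four counts with (9) to get an upper bound on $\bar f$ that contradicts (11).

*Step 1: four counts.* Fix $z\in Z$ and put $i=f(z)$. Let $w$ run over the set $Z_z$ of neighbours of $z$ in $Z$ with $h_{zw}\ge1$. Then
$$\begin{aligned}
\sum_w h_{zw}&=i(K-i), &\qquad \sum_w h_{zw}(h_{zw}-1)&\le i(i-1)(N-1),\\
\sum_w\binom{h_{zw}}4&\le4\binom i4, & \sum_w f(w)&\le9(\ell+1)+i(N-10).
\end{aligned} \tag{13}$$
The first holds because $z$ and any $u\in T_z$ have $K-i$ common neighbours outside $L$. The second and third count the common neighbours in $Z\setminus\{z\}$ of pairs and of quadruples in $T_z$. For the fourth, $z$ and any $y\in L\setminus T_z$ have $9-i$ common neighbours outside $L$. Thus
$$\sum_w(f(w)-h_{zw})\le(\ell+1-i)(9-i),$$
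and we add the first count.

*Step 2: a numerical inequality.* Define constants by the following table.

| $i$ | 1 | 2 | 3 | 4 | 5 |
|---|---|---|---|---|---|
| $\alpha_i$ | 0 | 0 | 6 | 24 | 30 |
| $\beta_i$ | 0 | 12 | 13 | 16 | 0 |
| $\gamma_i$ | 25 | 8 | −16 | −62 | −50 |
| $\eta_i$ | 0 | 0 | 0 | 0 | 50 |
| $\varepsilon_i$ | −7 | −4 | −1 | 2 | 0 |

Put
$$P(i,j,h)=\alpha_i\,j+\beta_i\,h(h-1)+\gamma_i\,h+\eta_i\binom h4 .$$
For integers $1\le i,j\le5$ and $1\le h\le\min(i,j)$ we have
$$P(i,j,h)+P(j,i,h)-\varepsilon_i\varepsilon_jh\ge0. \tag{14}$$
Indeed, the left side is symmetric in $i$ and $j$, and its values for $j\le i$ and $h=1,\dots,j$ are as follows.

| | $j=1$ | $j=2$ | $j=3$ | $j=4$ | $j=5$ |
|---|---|---|---|---|---|
| $i=1$ | 1 | | | | |
| $i=2$ | 5 | 0, 48 | | | |
| $i=3$ | 8 | 0, 38 | 3, 22, 93 | | |
| $i=4$ | 1 | 2, 12 | 20, 2, 42 | 64, 0, 0, 64 | |
| $i=5$ | 5 | 18, 0 | 54, 14, 0 | 128, 48, 0, 34 | 200, 100, 0, 0, 300 |

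*Step 3: summation.* For $u\in L$, let $\xi_u$ be the vector equal to $\varepsilon_{f(z)}$ at each $z\in\Gamma(u)\setminus L$, and to $0$ elsewhere. The relation $w\in Z_z$ is symmetric. So (14) and (9) give
$$\begin{aligned}
2\sum_{z\in Z}\sum_{w\in Z_z}P(f(z),f(w),h_{zw})
&\ge\sum_{z\in Z}\sum_{w\in Z_z}\varepsilon_{f(z)}\varepsilon_{f(w)}h_{zw}\\
&=\sum_{u\in L}\xi_u^\top A\xi_u\ \ge\ -3\sum_{z\in Z}f(z)\,\varepsilon_{f(z)}^2 .
\end{aligned}$$
Since $\alpha_i,\beta_i,\eta_i\ge0$, we may substitute (13). This yields
$$\sum_{z\in Z}f(z)\,\Psi_{f(z)}\ge0, \tag{15}$$
where
$$\Psi_i=\alpha_i\Big(\frac{9(\ell+1)}i+N-10\Big)+\beta_i(i-1)(N-1)+\gamma_i(K-i)+\frac{4\eta_i}i\binom i4+\frac32\varepsilon_i^2 .$$
Explicitly,
$$\begin{gathered}
\Psi_1=25K+\tfrac{97}2,\qquad \Psi_2=14K+12\delta-4,\qquad \Psi_3=9K+14\delta-\tfrac{37}2,\\
\Psi_4=K+18\delta+20,\qquad \Psi_5=-8K-24\delta+204 .
\end{gathered}$$
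As $-3\le\delta\le6$ and $K\ge154$, we have $\Psi_i\le(33-8i)K+128$ for every $i$. Hence (15) gives
$$(8\bar f-33)K\le128 .$$

On the other hand, (11) gives
$$8\bar f-33=\frac{135r+82-8\delta^2-25\delta}{8r^2+r-2+\delta}\ge\frac{135r-356}{8r^2+r+4}.$$
For $r\ge15$ we have $135r-356>110r$ and $K/(8r^2+r+4)>5/(4r)$. So $(8\bar f-33)K>137$, a contradiction. ∎

By Lemmas 4 and 6, every edge lies in a maximal clique with at least $5r+7$ vertices. By (8), two distinct such cliques on one edge would share at least 9 vertices, contrary to Lemma 3(a). Proposition 1 now proves the Theorem for $D\ge4$.

### 5.3 Diameter three

Here $k=434$, $K=74$ and $b_1=360$. Let $y,z$ be at distance 2. By Fact C, every vertex of the 9-vertex graph $\Gamma(y,z)$ has degree 1, 4 or 7.

It follows that $\Gamma(y,z)$ has no 7-clique. Indeed, each vertex of such a clique would have exactly one neighbour among the other two vertices. The degrees of those two would then sum to 7 or 9, whereas this sum is $2$ modulo $3$.

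Hence $f\le6$ for every maximal clique, and distinct maximal cliques share at most 6 vertices.

Let $\Lambda$ be the graph on the 73 common neighbours of an edge. By the degree bound above, two nonadjacent vertices of $\Lambda$ have at most 6 common neighbours in $\Lambda$. By the same bound and the equality in (7),
$$\nu(\Lambda)\le7\cdot360/2=1260. \tag{16}$$
Since $73\cdot39\cdot28/62>1260$, Lemma 2(b) with $\mu=6$ and $W=34$ shows that $\Lambda$ has a clique of size 35. So every edge lies in a maximal clique with $\ell\ge36$.

**Lemma 7.** *There is no maximal clique with $36\le\ell\le39$.*

*Proof.* Suppose $L$ is one, so $35\le N\le38$. For a pair $e\subset L$, let $X_e$ be the set of its $N$ common neighbours in $Z$. Each vertex of $X_e$ has at least $\ell-5=69-N$ non-neighbours in $L\setminus e$. By (16),
$$\nu(X_e)\le1260-N(69-N)<3(N-9).$$
For $N=35,36,37,38$, the last inequality reads $70<78$, $72<81$, $76<84$ and $82<87$.

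By Lemma 2(a) with $\mu=6$ and $W=N-3$, the graph $X_e$ has a clique of size $N-2$. So some maximal clique $M_e$ of $\Gamma$ contains $e$ and all but at most two vertices of $X_e$. It is unique, because $N-4>6$. It has two further properties.

(i) *If $e'$ is a pair in $M_e\cap L$, then $M_{e'}=M_e$.* This follows from uniqueness, since $M_e\setminus L\subseteq X_{e'}$.

(ii) *$|M_e\cap L|\le3$.* Otherwise Lemma 3(b), with $X=M_e\setminus L$ and $c=2$, gives $\frac4{33}+\frac{21}{33}\ge1$.

Call a pair $e\subseteq T_z$ *exceptional for $z$* if $z\notin M_e$. Each pair is exceptional for at most two vertices. We claim that every 4-subset $U$ of $T_z$ contains a pair that is exceptional for $z$.

Suppose not, and let $u\in U$. The three cliques $M_{\{u,w\}}$, $w\in U\setminus\{u\}$, all contain the edge $uz$. Each has at least 33 vertices in $\Gamma(u,z)$, and two distinct ones share at most 4 vertices there. Since $3\cdot33-3\cdot4>73$, two of the three cliques coincide.

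Thus every $u\in U$ lies in a triple of $U$ that is contained in some $M_e$. So there are two different such triples, and they share a pair. By (i) their cliques coincide. This clique contains $U$, contrary to (ii). The claim follows.

If $f=f(z)\ge4$, the claim shows that $z$ has at least $\binom f4\big/\binom{f-2}2=f(f-1)/12$ exceptional pairs. Therefore
$$\sum_{z\in Z}f(z)(f(z)-3)\le\sum_{f(z)\ge4}f(z)(f(z)-1)\le24\binom{\ell+1}2=12\ell(\ell+1).$$
By (10), the left side equals $(\ell+1)\big(\ell(74-\ell)-2(434-\ell)\big)$. Hence $\ell(64-\ell)\le868$. But $\ell(64-\ell)\ge975$ for $36\le\ell\le39$, a contradiction. ∎

So every edge lies in a maximal clique with at least 41 vertices. By (8), two distinct such cliques on one edge would share at least 7 vertices, which is impossible. Proposition 1 applies, and the proof of the Theorem is complete. ∎
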